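# Trend Tests under Monotone Null Hypotheses: Exact Randomization Inference with Ordered Treatments

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments with ordered doses are usually analyzed with a one-sided permutation test for trend. These tests are calibrated under the hypothesis that dose affects nobody, yet a rejection is read as evidence that a higher dose raises someone's outcome. That reading requires validity under a larger "monotone" null, in which each unit has its own arbitrary nonincreasing dose–response curve. Such validity was known for two doses. We prove it for any number of doses, in finite samples and with the usual critical values. A test based on a sum of scores is valid under every assignment mechanism if and only if the score has increasing differences. This covers the Cochran–Armitage, Mantel and Pitman tests. Under exchangeable assignment, every rank test that increases with concordance is valid, including those of Jonckheere–Terpstra, Kendall and Spearman. Without exchangeability, a rank test can reject a true monotone null with probability one. We also obtain simultaneous confidence limits for the largest individual slope in every dose range, and closed-form simultaneous limits for all quantiles of the individual slopes. Further consequences include a single exact test of monotone spillovers across all exposure levels and the unbiasedness of Pitman's test against positive regression dependence.

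**Keywords:** dose–response, monotone treatment response, potential outcome, randomization test, sequential rank, trend test

## 1. Introduction

### 1.1. Trend tests and the null of no dose effect

Tests for trend are standard tools in toxicology, dose-finding trials and field experiments. Some correlate dose with a numerical outcome (Pitman 1937; Cochran 1954; Armitage 1955; Mantel 1963), and others use ranks (Terpstra 1952; Jonckheere 1954). Random assignment makes each of them an exact test of the sharp null that every unit's dose–response curve is flat.

An investigator who uses a one-sided test wants a directional conclusion. The test should rarely report an upward trend when every curve is nonincreasing, however the curves differ across units. This hypothesis is also of interest in itself. Up to a change of sign, it is the monotone treatment response assumption of Manski (1997).

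Two special cases are understood. For two doses, Caughey, Dafoe, Li and Miratrix (2023) showed that many randomization tests of no effect remain valid when all individual effects are nonpositive. For independent and identically distributed observations, Lehmann (1966) and Yanagimoto and Okamoto (1969) established the corresponding monotonicity of rank tests under regression dependence.

Neither argument covers a fixed set of units with many doses. With two doses, it suffices to compare raising treated outcomes with lowering control outcomes. With more doses, raising an outcome at an intermediate dose strengthens some comparisons and weakens others. Under random sampling, the individual curves can be replaced by conditional quantile curves, which never cross. In a finite population that replacement changes the randomization distribution.

Recent exact procedures instead reduce the problem to two-way comparisons. Huang, Li and Toulis (2025) test monotone spillovers by dividing a network into parts, testing one contrast in each, and combining the p-values. For a related conditional independence problem, Hore, Soloff, Barber and Samworth (2025) permute within matched pairs. To our knowledge, it has remained open whether the ordinary trend tests, using the full randomization, are valid for the monotone null.

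### 1.2. A motivating example

Suppose doses $1,\dots,8$ are assigned at random to eight units, with the following artificial results.

| Dose | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Outcome | 2 | 1 | 6 | 5 | 9 | 14 | 12 | 17 |

Of the 28 pairs, 25 are concordant, and Kendall's exact one-sided p-value is $111/40320\approx0.003$. The method of Sen (1968) gives a 90% lower confidence limit of $5/3$ for the slope. The usual randomization argument for this limit assumes that the eight curves are parallel straight lines.

Our results remove that assumption. The p-value is valid against every collection of nonincreasing curves, even curves that cross repeatedly. The confidence limit says that some unit gains at least $5/3$ per unit of dose between some pair of doses.

### 1.3. Our contribution

We establish the following finite-sample results.

1. A randomization test based on a sum of scores is valid for the monotone null under all designs exactly when the score has increasing differences (Theorem 1).
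2. Under exchangeable assignment and the monotone null, the observed concordant pairs are contained in those of a uniformly random permutation (Theorem 2). Hence all concordance increasing rank tests are valid.
3. One such permutation serves for all dose ranges and all slopes, which gives simultaneous local inference (Theorem 3).
4. All quantiles of the individual slopes have simultaneous lower confidence limits, computed by sorting (Theorem 4).

Sections 2 and 3 introduce the hypotheses and statistics. Section 4 treats validity and localization, and Section 5 treats quantiles. Section 6 gives extensions, Section 7 an illustration, and Section 8 concludes. The supplementary material contains all proofs.

## 2. Framework, notation, and the randomization test for trend

### 2.1. Dose–response curves and dose assignment

There are $n$ units and a set $\mathcal D\subset\mathbb R$ of at least two possible doses. Unit $i$ has a fixed potential outcome $Y_i(d)\in\mathbb R$ at dose $d$. The assignment $\boldsymbol Z=(Z_1,\dots,Z_n)$ has a known distribution on $\mathcal D^n$, called the design. We observe $Y_i=Y_i(Z_i)$ and write $\boldsymbol Y=(Y_1,\dots,Y_n)$. All sets and functions are assumed Borel measurable, and $\alpha\in(0,1)$ throughout.

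A design is *exchangeable* if permuting the coordinates of $\boldsymbol Z$ does not change its distribution. Examples are complete randomization with arbitrary group sizes and independent draws from a common dose distribution.

### 2.2. Individual slopes and monotone nulls

The *individual slope* of unit $i$ is its largest rate of increase:

$$
s_i=\sup_{d<d'}\frac{Y_i(d')-Y_i(d)}{d'-d}\in(-\infty,\infty].
$$

If $\mathcal D=\{0,1\}$, this is the individual treatment effect. Let $s_{(1)}\le\dots\le s_{(n)}$ be the sorted slopes. For $c\in\mathbb R$, define

$$
H_c:\quad d\mapsto Y_i(d)-cd\ \text{ is nonincreasing for every } i.
$$

Equivalently, $H_c$ states that $s_{(n)}\le c$. We call $H_0$ the *monotone null*. Any test of $H_0$ becomes a test of $H_c$ when applied to the outcomes $Y_i-cZ_i$.

### 2.3. Randomization p-values

Let $t(\boldsymbol z,\boldsymbol y)$ be a statistic and $\boldsymbol A$ an independent draw from the design. The usual p-value is

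$$
p=\Pr\{t(\boldsymbol A,\boldsymbol Y)\ge t(\boldsymbol Z,\boldsymbol Y)\mid \boldsymbol Z\}.
$$

With $U$ an independent uniform variable on $[0,1]$, its randomized version is

$$
p^U=\Pr\{t(\boldsymbol A,\boldsymbol Y)>t(\boldsymbol Z,\boldsymbol Y)\mid\boldsymbol Z\}
+U\Pr\{t(\boldsymbol A,\boldsymbol Y)=t(\boldsymbol Z,\boldsymbol Y)\mid\boldsymbol Z\}.
$$

The Monte Carlo versions $p_B$ and $p_B^U$ replace the distribution of $\boldsymbol A$ by the empirical distribution of $\boldsymbol Z,\boldsymbol A^1,\dots,\boldsymbol A^B$, where the $\boldsymbol A^b$ are independent draws from the design. A p-value is *valid* for a hypothesis if, under that hypothesis, it is at most $\alpha$ with probability at most $\alpha$, for every $\alpha$.

## 3. Trend statistics: properties and examples

### 3.1. Score statistics

The first class of statistics has the form

$$
t(\boldsymbol z,\boldsymbol y)=\sum_{i=1}^n h_i(z_i,y_i). \tag{1}
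$$

The scores $h_i$ are fixed before assignment and may depend on covariates.

**Definition 1.** A score $h$ has *increasing differences* if $y\mapsto h(d',y)-h(d,y)$ is nondecreasing whenever $d<d'$.

Every product $h(d,y)=\phi(d)g(y)$ with $\phi$ and $g$ nondecreasing has this property. The choice $h(d,y)=dy$ gives Pitman's test and, for binary outcomes, the exact Cochran–Armitage test. Fixed category scores in a blocked design give the exact form of Mantel's test.

### 3.2. Rank statistics

Sort the assigned doses as $d_1\le\dots\le d_n$, and call the positions $1,\dots,n$ *slots*. Let $\pi(j)$ be the unit in slot $j$, with units at the same dose placed in uniformly random order. Under an exchangeable design, $\pi$ is uniform over all permutations given $(d_1,\dots,d_n)$. All rank inference below conditions on these sorted doses.

Ties in outcomes are broken by unit labels fixed before assignment. Formally, we compare pairs $(y,i)$ lexicographically. Let $R_j(c)$ be the rank of $(Y_{\pi(j)}-cd_j,\pi(j))$ among the $n$ such pairs, and write $R(c)=(R_1(c),\dots,R_n(c))$.

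For a permutation $\rho$, its set of concordant pairs is

$$
\mathcal C(\rho)=\{(j,k):j<k,\ \rho_j<\rho_k\}.
$$

**Definition 2.** A rank statistic $t$ is *concordance increasing* if $\mathcal C(\rho)\subset\mathcal C(\rho')$ implies $t(\rho)\le t(\rho')$.

Inclusion of these sets is the weak order on permutations. The following facts are standard (see Yanagimoto and Okamoto 1969).

**Proposition 1.** The following statistics are concordance increasing:

(a) $\sum_{j<k}w_{jk}\mathbb 1(\rho_j<\rho_k)$, with all $w_{jk}\ge0$;

(b) $\sum_j a_j\phi(\rho_j)$, with $a_1\le\dots\le a_n$ and $\phi$ nondecreasing;

(c) any coordinatewise nondecreasing function of concordance increasing statistics.

Part (a) includes the Kendall and Jonckheere–Terpstra statistics, part (b) includes Spearman's, and part (c) includes maxima over contrasts or dose ranges.

## 4. Validity of trend tests for monotone nulls

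### 4.1. Score statistics under arbitrary designs

**Theorem 1.** Consider a statistic of the form (1).

(a) If every $h_i$ has increasing differences, then $p$, $p^U$, $p_B$ and $p_B^U$ are valid for $H_0$ under every design.

(b) If every $h_i$ has increasing differences and every curve $Y_i(\cdot)$ is nondecreasing, then $\Pr(p^U\le\alpha)\ge\alpha$ under every design.

(c) Suppose all units have the same score $h$, and $h$ does not have increasing differences. For every $m\ge1$, there is a completely randomized experiment with $2m$ units in which $H_0$ holds and $p=\binom{2m}{m}^{-1}$ with probability one.

The proof constructs from the unknown curves a function $\Psi$ such that

$$
t(\boldsymbol a,\boldsymbol Y)-t(\boldsymbol Z,\boldsymbol Y)\ge\Psi(\boldsymbol a)-\Psi(\boldsymbol Z)
$$

for every alternative assignment $\boldsymbol a$. Each realized assignment produces different data and a different reference distribution. Nevertheless, all the resulting p-values are bounded below by tail probabilities of the single variable $\Psi(\boldsymbol Z)$. The function $\Psi$ is the potential associated with cyclic monotonicity in convex analysis and mechanism design (Rockafellar 1966; Rochet 1987). The analyst never needs to compute it.

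### 4.2. Rank statistics under exchangeable designs

A unit's rank depends on the doses given to other units, so ranks require a different argument. We rank the unit in slot $j$ among the units in slots $j,\dots,n$, *evaluating all of them at dose $d_j$*:

$$
L_j=1+\#\Big\{k>j:\ \big(Y_{\pi(k)}(d_j),\pi(k)\big)<\big(Y_{\pi(j)}(d_j),\pi(j)\big)\Big\}. \tag{2}
$$

These are counterfactual versions of classical sequential ranks (Barndorff-Nielsen 1963). Define a permutation $\sigma$ recursively by taking $\sigma_j$ to be the $L_j$th smallest element of $\{1,\dots,n\}\setminus\{\sigma_1,\dots,\sigma_{j-1}\}$.

**Theorem 2.** Suppose the design is exchangeable.

(a) Whatever the potential outcomes, $\sigma$ is uniform given the sorted doses.

(b) Let $j<k$ and $c\in\mathbb R$. If $Y_i(d)-cd$ is nonincreasing on $\{d_j,\dots,d_k\}$ for every $i$, then

$$
R_j(c)<R_k(c)\quad\Longrightarrow\quad\sigma_j<\sigma_k.
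$$

(c) Let $t$ be concordance increasing, and let $G(x)$ be the probability that $t\ge x$ for a uniform permutation. Then the usual rank p-value $G\{t(R(c))\}$ is valid for $H_c$.

For designs invariant under permutations within blocks, the construction can be applied in each block and gives independent uniform permutations. Part (c) therefore extends to sums of within-block rank statistics.

**Remark 1.** Exchangeability cannot simply be dropped. Take $m$ pairs of units, and independently assign each pair the doses $(0,1)$ or $(3,2)$ with equal probability. In each pair, let the first unit have outcome 0 at all doses. Let the second have outcome 1 at doses 0 and 1, and outcome $-1$ at doses 2 and 3. Then $H_0$ holds.

Under either assignment, the pair is concordant. Switching to the other assignment while holding outcomes fixed makes it discordant. The randomization p-value for the number of concordant pairs is therefore always $2^{-m}$. In contrast, with two doses, effect increasing rank statistics are valid under all designs (Caughey et al. 2023).

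### 4.3. Inference for the largest slope and its location

Let $p_c$ be a p-value for $H_c$ from Theorem 1(a) or Theorem 2(c).

**Corollary 1.** The quantity $\inf\{c:p_c>\alpha\}$ is a $1-\alpha$ lower confidence limit for $s_{(n)}$.

With Kendall's statistic this is Sen's limit. In Section 1.2, the null probabilities of at least 20 and at least 19 concordant pairs are 0.089 and 0.138. The 90% limit is thus the 20th largest pairwise slope, $5/3$.

We can also locate increases. Let $\mathcal W$ be a collection of intervals of slots, chosen using only the sorted doses. For $W\in\mathcal W$, define

$$
s_W=\max_i\ \max_{j,k\in W:\ d_j<d_k}\frac{Y_i(d_k)-Y_i(d_j)}{d_k-d_j},
$$

with an empty maximum equal to $-\infty$. Let $t_W$ be a concordance increasing statistic of the relative ranks within $W$. Standardized local rank statistics, as in Dümbgen (2002), are natural choices. Let $q$ be the $1-\alpha$ quantile of $\max_{W\in\mathcal W}t_W$ for a uniform permutation.

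**Theorem 3.** Under an exchangeable design and for arbitrary potential outcomes, with probability at least $1-\alpha$,

$$
t_W(R(c))>q\ \Longrightarrow\ s_W>c
\qquad\text{for all } W\in\mathcal W\text{ and all } c\in\mathbb R.
$$

In particular, the familywise error rate is controlled even when some curves rise on some dose ranges and fall on others.

## 5. Randomization inference for quantiles of individual slopes

### 5.1. A distribution-free pivot

The largest slope may describe only one unit. We therefore consider

$$
H_{k,c}:\ s_{(k)}\le c,
\qquad\text{and}\qquad
n(c)=\#\{i:s_i>c\}.
$$

The hypothesis $H_{k,c}$ is equivalent to $n(c)\le n-k$.

Let $e_1<\dots<e_J$ be the distinct assigned doses, with group sizes $m_1,\dots,m_J$. For each $g<J$, choose a nondecreasing function $\psi_g$ on $\{0,\dots,m_g\}$ with $\psi_g(0)=0$. For a unit $l$ with $Z_l>e_g$, its counterfactual placement in group $g$ is

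$$
P_{gl}=\#\{i:Z_i=e_g,\ (Y_i(e_g),i)<(Y_l(e_g),l)\}.
$$

Define

$$
S=\sum_{g<J}\ \sum_{l:Z_l>e_g}\psi_g(P_{gl}). \tag{3}
$$

For flat curves, the inner sums are placement statistics (Orban and Wolfe 1982). If also $\psi_g(x)=x$, then (3) is Terpstra's decomposition of his statistic. Let $G_0(x)$ be the value of $\Pr(S\ge x)$ for flat curves. We show that $S$ has this same distribution for all curves.

### 5.2. Simultaneous confidence limits

For each unit, compute the observed score

$$
C_l(c)=\sum_{g:e_g<Z_l}\psi_g\Big(\#\{i:Z_i=e_g,\ (Y_i-ce_g,i)<(Y_l-cZ_l,l)\}\Big).
$$

Let $S_{k,c}$ be the sum of the $k$ smallest of these $n$ scores, and set $p_{k,c}=G_0(S_{k,c})$.

**Theorem 4.** Suppose the design is exchangeable.

(a) For arbitrary potential outcomes, $\Pr(S\ge x)=G_0(x)$ given the sorted doses.

(b) Among all potential outcomes consistent with the data and with $H_{k,c}$, the minimum of $S$ is $S_{k,c}$.

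(c) With probability at least $1-\alpha$, every true $H_{k,c}$ has $p_{k,c}>\alpha$. On this event, simultaneously for all $k$ and $c$,

$$
s_{(k)}\ge\inf\{c':p_{k,c'}>\alpha\},
\qquad
n(c)\ge\#\{k':p_{k',c}\le\alpha\}.
$$

For two doses and $\psi_1(x)=x$, this is the Wilcoxon procedure of Caughey et al. (2023). The device of giving arbitrarily large effects to the exceptional units is theirs. Part (a) allows it to be used with any number of doses and arbitrary curve shapes.

## 6. Extensions: random sampling, spillovers, and vector treatments

### 6.1. Regression dependence

**Corollary 2.** Let $(Z_i,Y_i)$ be independent and identically distributed, and let $F(y\mid d)$ be the conditional distribution function of $Y_i$ given $Z_i=d$. Calibrate a statistic (1) with increasing differences by permuting the $Z_i$.

(a) If $F(y\mid d)$ is nondecreasing in $d$ for every $y$, then $p$ is valid.

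(b) If $F(y\mid d)$ is nonincreasing in $d$ for every $y$, then $\Pr(p^U\le\alpha)\ge\alpha$.

Thus Pitman's randomized one-sided test is unbiased against all positive regression dependence. No moment, continuity or likelihood ratio assumption is needed. This is the counterpart, for the numerical correlation, of Lehmann's (1966) result for rank tests.

### 6.2. Monotone spillovers

Let $\boldsymbol V\in\{0,1\}^n$ be a treatment assignment on a network, with known distribution. Suppose that unit $i$ has outcome $y_i(V_i,E_i(\boldsymbol V))$, where $E_i$ is a known real-valued exposure, such as the number of treated neighbors. Fix a set $\mathcal F$ of focal units, as in Athey, Eckles and Imbens (2018).

**Corollary 3.** Let each $h_i$ have increasing differences. Calibrate $\sum_{i\in\mathcal F}h_i(E_i(\boldsymbol V),Y_i)$ by redrawing $\boldsymbol V$ conditionally on $(V_i)_{i\in\mathcal F}$, holding the observed outcomes fixed. The resulting p-value is valid for the hypothesis that $y_i(v,\cdot)$ is nonincreasing for all $i\in\mathcal F$ and $v\in\{0,1\}$.

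Every focal unit contributes across all of its exposure levels, and exposures may be arbitrarily dependent. The separate contrasts and subnetworks of Huang et al. (2025) are not needed.

### 6.3. Vector treatments

Suppose consumer $i$ is assigned a price vector $Z_i\in\mathbb R^r$ and chooses a bundle $Y_i(Z_i)\in\mathbb R^r$. Quasilinear rationality means that $Y_i(z)$ maximizes $u_i(x)-z^\top x$ over a fixed choice set, for some real-valued utility $u_i$.

**Corollary 4.** Under any design, the randomization p-value for $\sum_i z_i^\top y_i$ is valid for the hypothesis that all consumers are quasilinear rational.

Each consumer is observed once, and both utilities and choice sets may differ arbitrarily across consumers.

## 7. An illustration with three dose groups

Consider the following artificial completely randomized experiment.

| Dose | Outcomes |
|---|---|
| 0 | 10, 12, 14, 16, 18, 20 |
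| 1 | 17, 21, 23, 26, 27, 29 |
| 2 | 28, 31, 33, 35, 37, 40 |

Take $\psi_g(x)=\mathbb 1(x=6)$, so a unit scores one point for each lower-dose group whose outcomes it exceeds entirely. Then $S$ is distributed as $X_1+X_2$, with independent summands satisfying

$$
\Pr(X_1\ge x)=\binom{18-x}{6}\Big/\binom{18}{6},
\qquad
\Pr(X_2\ge x)=\binom{12-x}{6}\Big/\binom{12}{6}
$$

on their supports. Convolution gives $G_0(6)\approx0.104$ and $G_0(7)\approx0.058$. At level 0.1 we therefore reject $H_{k,c}$ when $S_{k,c}\ge7$.

At $c=0$, five units score 2 and six score 1. Five scores must be removed before the total falls below 7, so $n(0)\ge5$. At $c=5$, three units score 2 and five score 1, which gives $n(5)\ge3$. The two statements hold together with 90% confidence.

## 8. Conclusion and discussion

The classical trend tests support the directional conclusions usually drawn from them, without any model for individual dose–response curves. For score statistics this holds under any design. For rank statistics it holds under exchangeable assignment, where one can also infer the location of increases and the number of units that have them.

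The results do not cover every trend statistic. Our rank theorems break outcome ties by unit label, so they do not address the conditional midrank test. Tied outcomes with fixed scores are covered by Theorem 1. We also have not treated joint permutation calibration of a maximum of several numerical contrasts. Finally, we do not know whether Theorem 2 extends to arbitrary partially ordered treatments.

---

# Supplementary Material

## A1. Proof for properties of rank statistics

**Proof of Proposition 1.** Parts (a) and (c) follow from the definition.

For (b), suppose $\mathcal C(\rho)\subset\mathcal C(\rho')$ and $\rho\ne\rho'$. Some two slots $j<k$ carrying consecutive values $v,v+1$ of $\rho$ must be ordered differently by $\rho'$, since otherwise the permutations would agree. Every concordant pair of $\rho$ is concordant in $\rho'$, so $\rho_j=v+1$, $\rho_k=v$ and $(j,k)\in\mathcal C(\rho')$.

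Exchanging these two values adds $(j,k)$ to $\mathcal C(\rho)$ and affects no other pair. It changes the statistic by

$$
(a_k-a_j)\{\phi(v+1)-\phi(v)\}\ge0.
$$

Finitely many such exchanges lead to $\rho'$. ∎

## A2. Proofs for score statistics

Write $\boldsymbol Y(\boldsymbol z)=(Y_1(z_1),\dots,Y_n(z_n))$. Theorem 1 rests on three lemmas.

**Lemma A1.** Let $V$ take finitely many values, let $V'$ be an independent copy, and let $U$ be uniform on $[0,1]$ and independent of both. Then

$$
\Pr(V'>V\mid V)+U\Pr(V'=V\mid V)
$$

is uniform on $[0,1]$. Consequently, $\Pr(V'\ge V\mid V)$ is at most $\alpha$ with probability at most $\alpha$.

*Proof.* Given $V=v$, the displayed variable is uniform on $[\Pr(V>v),\Pr(V\ge v)]$. These intervals have lengths $\Pr(V=v)$ and partition $[0,1]$ up to endpoints. Replacing $U$ by 1 can only increase the variable. ∎

**Lemma A2.** Suppose that for every finite set $\mathcal A$ of assignments there is a function $\Psi:\mathcal A\to\mathbb R$ such that

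$$
t(\boldsymbol a,\boldsymbol Y(\boldsymbol z))-t(\boldsymbol z,\boldsymbol Y(\boldsymbol z))
\ge\Psi(\boldsymbol a)-\Psi(\boldsymbol z)
\qquad(\boldsymbol a,\boldsymbol z\in\mathcal A). \tag{A1}
$$

Then $p$, $p^U$, $p_B$ and $p_B^U$ are valid under every design. If the inequality in (A1) is reversed, then $\Pr(p^U\le\alpha)\ge\alpha$. The assignments and outcomes may be vector-valued.

*Proof.* First suppose the design has finite support $\mathcal A$. Define

$$
D=t(\boldsymbol A,\boldsymbol Y)-t(\boldsymbol Z,\boldsymbol Y),
\qquad
D^*=\Psi(\boldsymbol A)-\Psi(\boldsymbol Z).
$$

Since $D\ge D^*$,

$$
\begin{aligned}
p^U&=(1-U)\Pr(D>0\mid\boldsymbol Z)+U\Pr(D\ge0\mid\boldsymbol Z)\\
&\ge(1-U)\Pr(D^*>0\mid\boldsymbol Z)+U\Pr(D^*\ge0\mid\boldsymbol Z).
\end{aligned}
$$

The last expression is uniform by Lemma A1 with $V=\Psi(\boldsymbol Z)$. Hence $p^U$ is valid. If (A1) is reversed, then $p^U$ is at most this uniform variable, so $\Pr(p^U\le\alpha)\ge\alpha$.

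Now take an arbitrary design. The assignments $\boldsymbol Z,\boldsymbol A^1,\dots,\boldsymbol A^B$ are independent and identically distributed. Conditionally on their empirical distribution, $\boldsymbol Z$ follows that distribution, and $p_B^U$ is the randomized p-value for this finitely supported design. The first step therefore shows that $p_B^U$ is valid. In the reversed case, it shows that $\Pr(p_B^U\le\alpha)\ge\alpha$.

By the strong law of large numbers given $(\boldsymbol Z,U)$, we have $p_B^U\to p^U$ almost surely. For $\alpha<\alpha'<1$, the portmanteau theorem gives

$$
\Pr(p^U\le\alpha)\le\Pr(p^U<\alpha')\le\liminf_B\Pr(p_B^U<\alpha')\le\alpha'.
$$

Letting $\alpha'\downarrow\alpha$ proves that $p^U$ is valid. So are $p\ge p^U$ and $p_B\ge p_B^U$. In the reversed case, the same theorem gives

$$
\Pr(p^U\le\alpha)\ge\limsup_B\Pr(p_B^U\le\alpha)\ge\alpha.\qquad ∎
$$

**Lemma A3.** Let $h$ have increasing differences, let $x_1<\dots<x_K$ be doses, and let $y_1\ge\dots\ge y_K$. Then there are numbers $\Psi_1,\dots,\Psi_K$ such that

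$$
\Psi_l-\Psi_m\le h(x_l,y_m)-h(x_m,y_m)\qquad(1\le l,m\le K).
$$

If instead $y_1\le\dots\le y_K$, the same statement holds with the inequality reversed.

*Proof.* Let $\Delta_k(y)=h(x_{k+1},y)-h(x_k,y)$, which is nondecreasing in $y$. Set $\Psi_l=\sum_{k<l}\Delta_k(y_k)$.

If $l>m$, then $y_k\le y_m$ for $m\le k<l$, so

$$
\Psi_l-\Psi_m=\sum_{k=m}^{l-1}\Delta_k(y_k)\le\sum_{k=m}^{l-1}\Delta_k(y_m)=h(x_l,y_m)-h(x_m,y_m).
$$

If $l<m$, then $y_k\ge y_m$ for $l\le k<m$, so

$$
\Psi_l-\Psi_m=-\sum_{k=l}^{m-1}\Delta_k(y_k)\le-\sum_{k=l}^{m-1}\Delta_k(y_m)=h(x_l,y_m)-h(x_m,y_m).
$$

For a nondecreasing sequence $(y_k)$, both inequalities reverse. ∎

**Proof of Theorem 1.** A finite set of assignments involves finitely many doses. Apply Lemma A3 to each unit on those doses, with score $h_i$ and outcomes $Y_i(x_k)$, and sum over units. Under $H_0$ this gives (A1). For nondecreasing curves it gives the reverse inequality. Parts (a) and (b) follow from Lemma A2.

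For (c), there are $d<d'$ and $y<y'$ such that $\Delta(y)>\Delta(y')$, where $\Delta(\cdot)=h(d',\cdot)-h(d,\cdot)$. Give every unit outcome $y'$ at doses at most $d$ and outcome $y$ at larger doses. Then $H_0$ holds. Completely randomize $m$ units to $d$ and $m$ to $d'$.

Any assignment other than the observed one moves $r\ge1$ units with observed outcome $y'$ up to $d'$, and $r$ units with observed outcome $y$ down to $d$. With outcomes held fixed, the statistic changes by $r\{\Delta(y')-\Delta(y)\}<0$. The observed assignment is thus the unique maximizer, and $p=\binom{2m}{m}^{-1}$. ∎

## A3. Proofs for rank statistics and localization

**Proof of Theorem 2.** (a) Given $\pi(1),\dots,\pi(j-1)$, the remaining $n-j+1$ units are known. They are strictly ordered by the pairs $(Y_i(d_j),i)$. The unit $\pi(j)$ is uniform among them, and $L_j$ is its rank in this order. Hence $L_j$ is conditionally uniform on $\{1,\dots,n-j+1\}$.

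The variables $L_1,\dots,L_{j-1}$ are functions of $\pi(1),\dots,\pi(j-1)$, because (2) depends on the later units only through their set. Thus the $L_j$ are independent and uniform. The map from $(L_1,\dots,L_n)$ to $\sigma$ is a bijection onto the permutations, so $\sigma$ is uniform.

(b) Write $X_i(d)=(Y_i(d)-cd,i)$ and $x=X_{\pi(j)}(d_j)$. For $j<r\le k$, define

$$
a_r=\#\{l\ge r:\sigma_l<\sigma_j\},
\qquad
b_r=\#\{l\ge r:X_{\pi(l)}(d_r)<x\}.
$$

By construction, $\sigma_r$ is the $L_r$th smallest of $\{\sigma_l:l\ge r\}$. Subtracting $cd_r$ does not change the order at dose $d_r$, so $X_{\pi(r)}(d_r)$ is the $L_r$th smallest of $\{X_{\pi(l)}(d_r):l\ge r\}$. Therefore

$$
\sigma_r<\sigma_j\iff L_r\le a_r,
\qquad
X_{\pi(r)}(d_r)<x\iff L_r\le b_r. \tag{A2}
$$

We prove by induction that $a_r\le b_r$. By hypothesis, $X_i(d_{j+1})\le X_i(d_j)$ for every $i$, so

$$
a_{j+1}=L_j-1=\#\{l>j:X_{\pi(l)}(d_j)<x\}\le b_{j+1}.
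$$

Suppose $a_r\le b_r$ with $r<k$. Let $f(u)=u-\mathbb 1(L_r\le u)$, a nondecreasing function on the integers. By (A2),

$$
a_{r+1}=f(a_r),
\qquad
\#\{l>r:X_{\pi(l)}(d_r)<x\}=f(b_r).
$$

Any unit below $x$ at dose $d_r$ remains below $x$ at dose $d_{r+1}$. Hence

$$
b_{r+1}\ge f(b_r)\ge f(a_r)=a_{r+1},
$$

which completes the induction.

Finally, $R_j(c)<R_k(c)$ means that $X_{\pi(k)}(d_k)>x$. By (A2), $L_k>b_k\ge a_k$. Applying (A2) again gives $\sigma_k>\sigma_j$.

(c) Under $H_c$, part (b) gives $\mathcal C(R(c))\subset\mathcal C(\sigma)$. Thus $t(R(c))\le t(\sigma)$, and so $G\{t(R(c))\}\ge G\{t(\sigma)\}$. Part (a) and Lemma A1 complete the proof. ∎

**Proof of Corollary 1.** There is nothing to prove if $s_{(n)}=\infty$. Otherwise $H_{s_{(n)}}$ holds, so $p_{s_{(n)}}>\alpha$ with probability at least $1-\alpha$. On that event the infimum is at most $s_{(n)}$. ∎

**Proof of Theorem 3.** By Theorem 2(a), the event $\max_Wt_W(\sigma)\le q$ has probability at least $1-\alpha$. Work on this event, and take any $W$ and $c$ with $s_W\le c$.

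Every function $Y_i(d)-cd$ is nonincreasing on the doses in $W$. Because $W$ is an interval, Theorem 2(b) applies to each pair of its slots. Hence $t_W(R(c))\le t_W(\sigma)\le q$. This is the contrapositive of the claim. The event does not depend on $W$ or $c$, so the conclusion is simultaneous. ∎

## A4. Proof for quantiles of individual slopes

**Proof of Theorem 4.** (a) Condition on the members of groups $1,\dots,g-1$. This fixes the first $g-1$ inner sums in (3). It also fixes the set of remaining units and their order by $(Y_i(e_g),i)$.

Group $g$ is a uniform subset of size $m_g$ of the remaining units. Its set of ranks in that order is therefore a uniform $m_g$-subset of $\{1,\dots,m_g+\dots+m_J\}$. The $g$th inner sum is a function of this rank set alone. The inner sums are consequently independent, with distributions that do not depend on the potential outcomes.

(b) If $s_l\le c$ and $e_g<Z_l$, then

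$$
Y_l(e_g)-ce_g\ge Y_l-cZ_l.
$$

For a unit $i$ in group $g$, we have $Y_i(e_g)=Y_i$. Thus $P_{gl}$ is at least the corresponding count in the definition of $C_l(c)$, and unit $l$ contributes at least $C_l(c)$ to $S$. All contributions are nonnegative. Under $H_{k,c}$, at least $k$ units have $s_l\le c$, so

$$
S\ge\sum_{l:s_l\le c}C_l(c)\ge S_{k,c}. \tag{A3}
$$

To attain this bound, choose $k$ units with the smallest scores and give them the curves $Y_l(d)=Y_l+c(d-Z_l)$. For each other unit, set $Y_l(d)=Y_l$ when $d\ge Z_l$ and $Y_l(d)=\min_iY_i-1$ when $d<Z_l$.

These curves agree with the data and satisfy $H_{k,c}$. Each chosen unit contributes exactly $C_l(c)$. Every other unit has all placements equal to zero and contributes nothing. Hence $S=S_{k,c}$.

(c) By (a) and Lemma A1, $G_0(S)>\alpha$ with probability at least $1-\alpha$. On this event, (A3) gives $p_{k,c}\ge G_0(S)>\alpha$ for every true $H_{k,c}$.

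Taking $c=s_{(k)}$ gives the limit for $s_{(k)}$ when it is finite, and the limit is trivial otherwise. For each $c$, exactly $n(c)$ of the hypotheses $H_{1,c},\dots,H_{n,c}$ are false. Only false hypotheses are rejected, which gives the limit for $n(c)$. ∎

## A5. Proofs for the extensions

**Proof of Corollary 2.** Let $\xi_1,\dots,\xi_n$ be independent uniform variables on $(0,1)$, independent of $\boldsymbol Z$, and define

$$
Y_i(d)=\inf\{y:F(y\mid d)\ge\xi_i\}.
$$

The pairs $(Z_i,Y_i(Z_i))$ have the required joint distribution. The curves are nonincreasing in case (a) and nondecreasing in case (b). Given the $\xi_i$ and the sorted doses, the curves are fixed and $\boldsymbol Z$ is a uniform rearrangement of those doses. Apply Theorem 1 conditionally and take expectations. ∎

**Proof of Corollary 3.** Given $(V_i)_{i\in\mathcal F}$, each focal unit has the fixed nonincreasing curve $y_i(V_i,\cdot)$. The vector $(E_i(\boldsymbol V))_{i\in\mathcal F}$ has a known conditional distribution. Theorem 1(a) applies with this distribution as the design. ∎

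**Proof of Corollary 4.** Let $v_i(z)=u_i(Y_i(z))-z^\top Y_i(z)$. The bundle $Y_i(z)$ is available at prices $a$, where $Y_i(a)$ is optimal. Therefore

$$
v_i(a)\ge u_i(Y_i(z))-a^\top Y_i(z)=v_i(z)-(a-z)^\top Y_i(z).
$$

Summing over consumers gives (A1) with $\Psi(\boldsymbol z)=-\sum_iv_i(z_i)$. Lemma A2 completes the proof. ∎
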